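\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{xspace}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\viol}{viol}
\newcommand{\PDD}{\textsf{PrivDude}\xspace}
\newcommand{\Tally}{\textsf{Tally}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example*}{Garage Example}
\newtheorem*{remark*}{Remark}

\title{A Short Proof for Jointly Private Convex Programming}
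\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hsu, Huang, Roth, and Wu showed that linearly separable convex programs can be
solved under joint differential privacy, with an error governed by the number of
coupling constraints. We give a short, self-contained proof of their theorem. We
price each constraint by a logistic function of a noisy tally of its excess
demand, and bound the expectation of one potential function. A single use of
Markov's inequality then gives both approximate optimality and approximate
feasibility with high probability. No minimax theorem, regret theorem, union
bound, or composition theorem is needed. The resulting bound is slightly
stronger than the original: it has explicit constants and does not depend on the
width of the program. With a different potential, the argument also covers the
original gradient descent rule.
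\end{abstract}

\section{Introduction}

Every evening, the garage of an apartment building fills with electric cars, and
its wiring cannot charge them all at once. The operator could collect everyone's
arrival and departure times and solve a linear program. But a resident whose car
is charged earlier than usual might then infer that a neighbor is away for the
night. Is there a nearly optimal schedule from which the residents, even by
comparing notes, learn almost nothing about any one neighbor?

The same question arises whenever people with private needs share limited
resources:
\begin{itemize}
\item \emph{Allocation.} Agents have private values for bundles of goods, and
  each good has a limited supply.
\item \emph{Multi-dimensional knapsack.} Agents submit jobs with private values
  and resource requirements, and only some of the jobs can run.
\end{itemize}

The guarantee that the operator wants is \emph{joint differential
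privacy}~\cite{KPRU14}. Hsu, Huang, Roth, and Wu~\cite{HHRW16} proved that it
can be achieved for a broad class of convex programs that contains all of these
examples. Our purpose is to prove their theorem with much less machinery.

\subsection{Our Results and Techniques}

In a \emph{linearly separable} convex program, each agent has her own variables
and her own feasible set. The objective and the $k$ coupling constraints are
sums with one term per agent. The error depends on a sensitivity $\sigma$ and a
dual bound $\tau$, and the running time depends on a width $w$. All three are
defined in Section~\ref{sec:main}, as in~\cite{HHRW16}.

\begin{theorem*}[Theorems~\ref{thm:privacy} and~\ref{thm:accuracy}]
For all $\eps>0$ and $\delta,\beta\in(0,1)$, there is an $(\eps,\delta)$-jointly
differentially private algorithm for linearly separable convex programs whose
output always satisfies the personal constraints. With probability at least
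$1-\beta$, the output violates the coupling constraints by at most $\alpha$ in
total and has objective value at least $\OPT-\tau\alpha$, where
\[
  \alpha=\frac{2\sigma\sqrt{\eps+2\ln(1/\delta)}}{\eps}
         \left(3k+\ln\frac1\beta\right).
\]
\end{theorem*}

The main theorem of~\cite{HHRW16} has the same conclusion with
\[
  \alpha=O\left(\frac{k\sigma\log^{1/2}(w/\delta)}{\eps}\log\frac{wk}{\beta}\right).
\]
Its privacy proof applies when $\eps\le1$ and $\delta<1/2$. In that range our
bound is $O(\sigma\log^{1/2}(1/\delta)\,(k+\log(1/\beta))/\eps)$, which implies
theirs. Like their algorithm \PDD, ours accesses the agents only through best
responses to prices. It uses no more rounds than \PDD once $\sigma\ge\eps$.

The earlier proofs have two stages. First they bound the regret of the prices
against the noisy demands. Then they remove the noise from that bound, where it
appears in three places: in the size of the gradients, in their inner products
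with the prices played, and in their inner product with the best prices in
hindsight. For a high-probability statement, each of these needs a tail
estimate.

We replace both stages by one expectation. Let $Y_j$ be the noisy cumulative
excess demand for resource $j$, and let $Z_j$ be the noise that it contains. Let
$R$ be the cumulative shortfall of the objective below $\OPT$. In suitable
units, the price of resource $j$ is $e^{Y_j}/(1+e^{Y_j})$, and our potential is
\[
  \Phi=e^{R}\prod_{j=1}^k(1+e^{Y_j})(1+e^{-Z_j}).
\]
The price is the logarithmic derivative of $1+e^{Y_j}$. So when the agents best
respond, $\Phi$ does not increase to first order, and its expectation stays
below $e^{3k}$. On the other hand, multiplying out the $j$th factor produces the
terms $1$ and $e^{Y_j-Z_j}$, in which the noise has cancelled. So $\ln\Phi$
bounds the shortfall plus the \emph{true} total violation, and Markov's
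inequality finishes the proof.

The complete proof is in Sections~\ref{sec:privacy} and~\ref{sec:accuracy}.
Section~\ref{sec:variations} is not needed for it. There we treat the price rule
of \PDD itself, and derive exact feasibility and rounding for packing programs.
We do not reprove the truthfulness results of~\cite{HHRW16}.

\subsection{Related Work}

The model and the outline of the algorithm are due to Hsu et
al.~\cite{HHRW16}: post prices, collect best responses, add Gaussian noise to
the excess demand, and average over rounds. Their accuracy proof uses strong
duality, a minimax theorem for a restricted game, the equilibrium theorem of
Freund and Schapire~\cite{FS96}, the regret bound of Zinkevich~\cite{Zin03}, and
an appendix that extends this bound to noisy gradients. Their privacy proof
combines the Gaussian mechanism, advanced composition, and the billboard lemma
of~\cite{HHRRW14}.

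Huang and Zhu~\cite{HZ18} obtain nearly optimal supply requirements for packing
problems by running multiplicative weights on the prices, and later improve the
running time~\cite{HZ19}. They already avoid equilibria by using the weak
duality inequality~\eqref{eq:weak}, and we follow them in this. The analysis
in~\cite{HZ18} goes through a relative entropy regret inequality, a truncation
of the noisy gradients, and two concentration lemmas. Chen and Chua~\cite{CC24}
combine weak duality with noisy mirror descent for convex resource allocation.
Their bounds are already free of logarithms of the width, but hold in
expectation. Yang et al.~\cite{YZMR26} study online allocation, and again reduce
to a high-probability regret bound for the prices. These papers also prove
results that we do not address, such as per-constraint guarantees and lower
bounds.

Our ingredients have precedents. Logistic prices are exponential weights with
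two experts per constraint, and the Taylor estimate in Lemma~\ref{lem:step} is
the usual step in analyzing that method~\cite{CL06}. Grigoriadis and
Khachiyan~\cite{GK95} analyze a randomized solver for matrix games by bounding
the expectation of an exponential potential and applying Markov's inequality.
Related potentials, including products of potentials, appear in the work of
Young~\cite{You95} and of Koufogiannakis and Young~\cite{KY14}. Tracking the
objective and the constraints in one quantity is also the idea of the
drift-plus-penalty method~\cite{Nee14}. Our privacy proof is the standard moment
calculation for Gaussian noise~\cite{ACG16,BS16,Mir17}, written out in full.
What we contribute is the potential $\Phi$, with its noise-cancelling factors,
and the accuracy proof that it gives.

\section{Preliminaries}

A \emph{database} $D=(D_1,\dots,D_n)$ has one entry per agent. Databases that
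agree outside entry $i$ are called \emph{$i$-neighbors}.

\begin{definition}[\cite{DMNS06,KPRU14}]
A mechanism $\cM$ is \emph{$(\eps,\delta)$-differentially private} if
\[
  \Pr[\cM(D)\in E]\le e^{\eps}\Pr[\cM(D')\in E]+\delta
\]
for all $i$, all $i$-neighbors $D,D'$, and all events $E$. A mechanism that
gives each agent her own output is \emph{$(\eps,\delta)$-jointly differentially
private} if this inequality holds with agent $i$'s output deleted from $\cM(D)$
and $\cM(D')$.
\end{definition}

We write $u_+=\max\{u,0\}$. Besides Markov's inequality, the main proof uses one
fact from probability: if $z\sim\cN(0,I/T)$ and $u$ is a fixed vector, then
\begin{equation}\label{eq:mgf}
  \EE\,e^{\ip{u}{z}}=e^{\|u\|_2^2/(2T)}.
\end{equation}

\section{Private Dual Decomposition with Logistic Prices}\label{sec:main}

\begin{definition}[\cite{HHRW16}]
A \emph{linearly separable convex program} is specified by a vector $b\in\RR^k$
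and, for each $i=0,\dots,n$, a compact convex set $S^{(i)}$, a concave function
$v^{(i)}\colon S^{(i)}\to\RR$, and a map $c^{(i)}\colon S^{(i)}\to\RR^k$ with
convex coordinates. For $i\ge1$, the triple $(S^{(i)},v^{(i)},c^{(i)})$ is
determined by $D_i$. The vector $b$ and the triple of ``agent $0$'' are public.
For $x\in S=S^{(0)}\times\dots\times S^{(n)}$, let
\[
  v(x)=\sum_{i=0}^n v^{(i)}(x^{(i)}),\qquad
  g(x)=\sum_{i=0}^n c^{(i)}(x^{(i)})-b,\qquad
  \viol(x)=\sum_{j=1}^k g_j(x)_+ .
\]
The goal is to maximize $v(x)$ subject to the \emph{personal constraints}
$x\in S$ and the \emph{coupling constraints} $g(x)\le0$. The optimal value is
$\OPT$.
\end{definition}

We call $g(x)$ the \emph{excess demand} and $\viol(x)$ the \emph{total
violation}.\footnote{Two displays in the arXiv version of~\cite{HHRW16} put the
sum over agents outside the positive part. The quantity used in the proofs there
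is $\viol(x)$.} As in~\cite{HHRW16}, we assume that the program is feasible and
that the maxima below are attained.

\begin{example*}
The night has $k$ slots, and slot $j$ can deliver $b_j\in[0,n]$ units of charge.
Resident $i$'s schedule is a vector $x^{(i)}\in[0,1]^k$ that sums to at most $d$
and vanishes on the slots when she is away. She has a value in $[0,1]$ per unit
of charge in each slot, and $c^{(i)}(x^{(i)})=x^{(i)}$.
\end{example*}

\subsection{Algorithm}

A \emph{best response} of agent $i$ to prices $\lambda\in\RR^k_+$ is a maximizer
of $v^{(i)}-\ip{\lambda}{c^{(i)}}$ over $S^{(i)}$. We break ties by a fixed
measurable rule that depends only on $\lambda$ and that agent's data. If every
agent best responds, then the resulting point $x$ maximizes the Lagrangian
$\cL(x,\lambda)=v(x)-\ip{\lambda}{g(x)}$ over $S$. Every feasible $x'$ has
$\cL(x',\lambda)\ge v(x')$, so
\begin{equation}\label{eq:weak}
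  v(x)-\ip{\lambda}{g(x)}\ge\OPT .
\end{equation}

Algorithm~\ref{alg:tally}, which we call \Tally, sets prices from a noisy
running total of the excess demand. The units are chosen so that the noise added
over the whole run is a standard Gaussian vector.

\begin{algorithm}[ht]
\caption{\Tally}\label{alg:tally}
\begin{algorithmic}
\STATE \textbf{Input:} a linearly separable convex program, public parameters
  $\sigma,\tau,w>0$, and privacy parameters $\eps>0$ and $\delta\in(0,1)$.
\STATE \textbf{Initialize:}
  $\Delta:=\dfrac{\sigma\sqrt{\eps+2\ln(1/\delta)}}{\eps}$,\quad
  $T:=\lceil w^2/\Delta^2\rceil$,\quad $Y_0:=0\in\RR^k$.
\FOR{$t=1,\dots,T$}
\STATE Post prices $\lambda_t:=2\tau p_t$, where
  $p_{t,j}:=e^{Y_{t-1,j}}/(1+e^{Y_{t-1,j}})$ for $j=1,\dots,k$.
\STATE Let $x_t^{(i)}$ be agent $i$'s best response to $\lambda_t$, for
  $i=0,\dots,n$.
\STATE Set $a_t:=g(x_t)/(\Delta T)$ and draw fresh noise $z_t\sim\cN(0,I_k/T)$.
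\STATE Update the tally: $Y_t:=Y_{t-1}+a_t+z_t$.
\ENDFOR
\STATE \textbf{Output:} $\bar x:=\frac1T\sum_t x_t$ and
  $\bar\lambda:=\frac1T\sum_t\lambda_t$. Agent $i$ sees $\bar x^{(i)}$,
  $\bar x^{(0)}$, and $\bar\lambda$.
\end{algorithmic}
\end{algorithm}

\subsection{Privacy}\label{sec:privacy}

\begin{definition}[\cite{HHRW16}]
The \emph{gradient sensitivity} is at most $\sigma$ if, at any fixed prices
$\lambda\in\RR^k_+$, changing an agent's data moves the vector
$c^{(i)}(x^{(i)})$ of her best response by at most $\sigma$ in Euclidean norm.
\end{definition}

\begin{example*}
Schedules are nonnegative and have squared norm at most $d$, so we may take
$\sigma=\sqrt{2d}$.
\end{example*}

\begin{theorem}\label{thm:privacy}
If the gradient sensitivity is at most $\sigma$, then the sequence
$Y=(Y_1,\dots,Y_T)$ is $(\eps,\delta)$-differentially private, and \Tally is
$(\eps,\delta)$-jointly differentially private.
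\end{theorem}

\begin{proof}
Let $P$ and $P'$ be the densities of $Y$ on $i$-neighbors $D$ and $D'$. Run the
algorithm on $D$. Let $a_t'$ be the value that $a_t$ would take on $D'$ at the
same prices $\lambda_t$, and let $d_t=a_t-a_t'$. Then $d_t$ is determined before
$z_t$ is drawn, and $\|d_t\|_2\le\sigma/(\Delta T)$. To produce the same
tallies, a run on $D'$ would need noise $z_t+d_t$ in round $t$. Hence
\[
  \frac{P(Y)}{P'(Y)}
  =\prod_{t=1}^T\frac{e^{-T\|z_t\|_2^2/2}}{e^{-T\|z_t+d_t\|_2^2/2}}
  =\prod_{t=1}^T e^{T\ip{d_t}{z_t}+T\|d_t\|_2^2/2}.
\]
Let $\theta=2\ln(1/\delta)/\eps$, so that $(\theta+1)\sigma^2/\Delta^2=\eps$.
By~\eqref{eq:mgf}, given the earlier rounds, the $\theta$th power of the $t$th
factor has mean $e^{\theta(\theta+1)T\|d_t\|_2^2/2}\le e^{\theta\eps/(2T)}$.
Therefore $\EE[(P(Y)/P'(Y))^\theta]\le e^{\theta\eps/2}$, and Markov's
inequality gives
\[
  \Pr[P(Y)>e^\eps P'(Y)]\le e^{-\theta\eps/2}=\delta .
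\]
It follows that $\int_E P\le e^\eps\int_E P'+\delta$ for every event $E$.
Finally, the outputs seen by agents other than $i$ are the same function of $Y$
on $D$ as on $D'$, so an event about these outputs is an event about $Y$. (This
last step is the billboard argument of~\cite{HHRRW14}.)
\end{proof}

\subsection{Accuracy}\label{sec:accuracy}

\begin{definition}[\cite{HHRW16}]
A number $\tau>0$ is a \emph{dual bound} if $v(x)\le\OPT+\tau\viol(x)$ for all
$x\in S$. The \emph{width} is at most $w$ if $|g_j(x)|\le w$ for all $x\in S$
and all $j$.
\end{definition}

\begin{example*}
Cutting back the charge in overloaded slots makes any $x\in S$ feasible and
loses at most $\viol(x)$ in value. So we may take $\tau=1$, and clearly $w=n$.
\end{example*}

Each constraint contributes to the potential a factor of the form
\begin{equation}\label{eq:F}
  F(Y,Z)=(1+e^Y)(1+e^{-Z})=1+e^{Y}+e^{-Z}+e^{Y-Z}.
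\end{equation}
We first see what one round does to one such factor.

\begin{lemma}\label{lem:step}
Fix $Y,Z,a\in\RR$, let $p=e^Y/(1+e^Y)$, and let $z\sim\cN(0,1/T)$. Then
\[
  \EE\,F(Y+a+z,\,Z+z)\le F(Y,Z)\,\exp\Big(pa+\frac{a^2}{8}+\frac1{2T}\Big).
\]
\end{lemma}

\begin{proof}
Adding $z$ to both arguments multiplies each of the four terms in~\eqref{eq:F}
by $1$, $e^z$, or $e^{-z}$. By~\eqref{eq:mgf}, the left side is thus at most
$e^{1/(2T)}F(Y+a,Z)$. The function $y\mapsto\ln(1+e^y)$ has derivative $p$ at
$Y$, and its second derivative is $e^y/(1+e^y)^2\le1/4$. So Taylor's theorem
gives $F(Y+a,Z)\le F(Y,Z)\,e^{pa+a^2/8}$.
\end{proof}

\begin{theorem}\label{thm:accuracy}
Suppose the program has dual bound $\tau$ and width at most $w$. Let
$\beta\in(0,1)$ and $\alpha=2\Delta(3k+\ln(1/\beta))$. Then the output $\bar x$
of \Tally lies in $S$, and with probability at least $1-\beta$,
\[
  \viol(\bar x)\le\alpha\qquad\text{and}\qquad v(\bar x)\ge\OPT-\tau\alpha .
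\]
\end{theorem}

\begin{proof}
We have $\bar x\in S$ because $S$ is convex. Define
\[
  r_t=\frac{\OPT-v(x_t)}{2\tau\Delta T},\qquad
  Z_t=z_1+\dots+z_t,\qquad
  \Phi_t=e^{r_1+\dots+r_t}\prod_{j=1}^kF(Y_{t,j},Z_{t,j}).
\]
Inequality~\eqref{eq:weak} says that $r_t+\ip{p_t}{a_t}\le0$, and the choice of
$T$ gives $a_{t,j}^2\le w^2/(\Delta T)^2\le1/T$.

Condition on $z_1,\dots,z_{t-1}$. This fixes $Y_{t-1}$, $Z_{t-1}$, $\Phi_{t-1}$,
$p_t$, $a_t$, and $r_t$, while the coordinates of $z_t$ remain independent.
Applying Lemma~\ref{lem:step} to each factor,
\[
  \EE[\Phi_t\mid z_1,\dots,z_{t-1}]
  \le\Phi_{t-1}\exp\Big(r_t+\ip{p_t}{a_t}+\frac{k}{8T}+\frac{k}{2T}\Big)
  \le\Phi_{t-1}\,e^{k/T}.
\]
Since $\Phi_0=4^k$, we get $\EE\,\Phi_T\le(4e)^k\le e^{3k}$. By Markov's
inequality, with probability at least $1-\beta$,
\[
  \ln\Phi_T\le3k+\ln(1/\beta)=\frac{\alpha}{2\Delta}.
\]

Next we bound $\Phi_T$ from below. Since $v$ is concave and each $g_j$ is
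convex,
\[
  \sum_{t=1}^Tr_t\ge\frac{\OPT-v(\bar x)}{2\tau\Delta}
  \qquad\text{and}\qquad
  Y_{T,j}-Z_{T,j}=\sum_{t=1}^Ta_{t,j}\ge\frac{g_j(\bar x)}{\Delta}.
\]
Also, $\ln F(Y,Z)\ge(Y-Z)_+$ by~\eqref{eq:F}. So with probability at least
$1-\beta$,
\begin{equation}\label{eq:gap}
  \OPT-v(\bar x)+2\tau\viol(\bar x)\le2\tau\Delta\ln\Phi_T\le\tau\alpha .
\end{equation}
Substituting $\viol(\bar x)\ge0$ gives $v(\bar x)\ge\OPT-\tau\alpha$.
Substituting the dual bound $\OPT-v(\bar x)\ge-\tau\viol(\bar x)$ gives
$\viol(\bar x)\le\alpha$.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\section{Examples}

We now return to the two problems listed in the introduction, both of which are
studied in~\cite{HHRW16}. In each, solutions are fractional, values lie in
$[0,1]$, and the $k$ supplies lie in $[0,n]$, so that $w=n$. In \emph{$d$-demand
allocation}, each agent receives a distribution over bundles of at most $d$
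distinct goods, and the empty bundle is allowed. In \emph{multi-dimensional
knapsack}, each agent has one job, whose requirement for each resource is either
$0$ or in $[\omega,1]$.

The table shows our guarantee for constant $\beta$, $\eps\le1$, and
$\delta<1/2$. The loss in the objective is at most $\tau\alpha$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
\hline
Problem & $\sigma$ & $\tau$ & Total violation $\alpha$\\ \hline
$d$-demand allocation & $\sqrt{2d}$ & $1$
  & $O\big(k\sqrt{d\log(1/\delta)}/\eps\big)$\\ \hline
Multi-dimensional knapsack & $\sqrt k$ & $1/\omega$
  & $O\big(k^{3/2}\sqrt{\log(1/\delta)}/\eps\big)$\\ \hline
\end{tabular}
\end{center}

For the values of $\sigma$, note that demand vectors lie in $[0,1]^k$, and in
the first problem they sum to at most $d$. For the values of $\tau$, remove mass
$u$ from the bundles or jobs that use an overloaded resource. This loses at most
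$u$ in value, lowers that load by at least $u$ or $\omega u$ respectively, and
raises no other load.

\section{Variations}\label{sec:variations}

\subsection{Keeping the Original Price Rule}

\PDD starts from zero prices. In each round it adds a multiple of the noisy
excess demand to the prices, and projects them onto $[0,2\tau]^k$. With noise
variance $\Delta^2T$ and step size $2\tau\gamma/(\Delta T)$, this rule reads
\begin{equation}\label{eq:pgd}
  p_1=0,\qquad p_{t+1}=\Pi_{[0,1]^k}\big(p_t+\gamma(Y_t-Y_{t-1})\big)
\end{equation}
in our notation, where $\Pi$ is Euclidean projection.\footnote{We keep our own
calibration of the noise. The constants in the arXiv pseudocode of \PDD cannot
be used literally, since $\sigma$ cancels from the noise variance there. The
proofs of Theorems~\ref{thm:privacy}--\ref{thm:pgd} remain valid for any larger
$\Delta$ or $T$.} To analyze it, we need only change the factor $F$. The new
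factor is built from the squared distances used by Zinkevich~\cite{Zin03}.

\begin{theorem}\label{thm:pgd}
Let $0<\gamma\le1$, and run Algorithm~\ref{alg:tally} with the price
rule~\eqref{eq:pgd} and any integer $T\ge\max\{4,w^2/\Delta^2\}$. Then
Theorem~\ref{thm:privacy} still holds, and Theorem~\ref{thm:accuracy} holds with
$\alpha=2\Delta(6k/\gamma+\ln(1/\beta))$.
\end{theorem}

\begin{proof}
The privacy proof used only that the prices are a fixed nonnegative function of
the earlier tallies. For accuracy, replace $F(Y_{t,j},Z_{t,j})$ in $\Phi_t$ by
\[
  \sum_{m\in\{0,1\}}\exp\Big(m(Y_{t,j}-Z_{t,j})+\frac{(p_{t+1,j}-m)^2}{2\gamma}\Big).
\]
The logarithm of this factor is still at least $(Y_{t,j}-Z_{t,j})_+$. Write
$p,a,z$ for $p_{t,j},a_{t,j},z_{t,j}$. Projection does not increase the distance
to $m$, so in round $t$ each exponent grows by at most
\[
  ma+(p-m)(a+z)+\frac\gamma2(a+z)^2\le pa+a^2+(p-m)z+z^2 .
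\]
For $|u|\le1$ and $T\ge4$, completing the square gives
\[
  \EE\,e^{uz+z^2}=\sqrt{\frac{T}{T-2}}\;e^{u^2/(2(T-2))}
  \le e^{3/(2(T-2))}\le e^{3/T}.
\]
Since $a^2\le1/T$, the factor grows in conditional expectation by at most
$e^{pa+4/T}$. As before, $r_t+\ip{p_t}{a_t}\le0$, so
$\EE\,\Phi_T\le(1+e^{1/(2\gamma)})^ke^{4k}\le e^{6k/\gamma}$. The rest of the
proof of Theorem~\ref{thm:accuracy} is unchanged.
\end{proof}

Taking $\gamma=1$ gives the bound from the introduction, within a factor of two,
for the original price rule.

\begin{remark*}
The truthfulness results of~\cite{HHRW16} use the fact that
$(\bar x,\bar\lambda)$ is an approximate equilibrium. Our proof gives this too,
for either price rule. Define $r_t$ with $\cL(x_t,\lambda_t)$ in place of
$\OPT$. Then $r_t+\ip{p_t}{a_t}=0$, and
$\frac1T\sum_t\cL(x_t,\lambda_t)\ge\cL(x,\bar\lambda)$ for every $x\in S$.
Thus~\eqref{eq:gap} becomes
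\[
  \max_{x\in S}\cL(x,\bar\lambda)-\min_{\lambda\in[0,2\tau]^k}\cL(\bar x,\lambda)
  \le\tau\alpha .
\]
\end{remark*}

\subsection{Exact Feasibility and Rounding}

The informal statement of the theorem in~\cite{HHRW16} also promises exact
feasibility and rounding for \emph{packing linear programs}. In these programs
$0\in S^{(i)}$, and the functions $v^{(i)}$ and $c^{(i)}_j$ are linear, with
values in $[0,V]$ and $[0,C]$ respectively.

We round as they do, by giving each agent one of her own best responses at
random. If $S^{(i)}$ is an integral polytope and ties are broken toward
vertices, the result is integral. We use the Chernoff bounds in the following
form~\cite[Theorem~2.3]{McD98}. If $X$ is a sum of independent $[0,M]$-valued
variables with $\EE X=\mu$, then for $u>0$,
\[
  \Pr[X\ge\mu+u]\le e^{-u^2/(2M(\mu+u))}
  \qquad\text{and}\qquad
  \Pr[X\le\mu-u]\le e^{-u^2/(2M\mu)}.
\]

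\begin{corollary}
Consider a packing linear program that satisfies the hypotheses of
Theorems~\ref{thm:privacy} and~\ref{thm:accuracy}. Let $B=\min_jb_j>0$ and
$\ell=\ln((k+1)/\beta)$, and suppose that $\kappa:=\alpha/B+\sqrt{2C\ell/B}<1$.
Run \Tally. Independently for each agent, output $0$ with probability $\kappa$,
and otherwise a uniformly random one of her $T$ best responses. This mechanism
is $(\eps,\delta)$-jointly differentially private. With probability at least
$1-2\beta$, its output is exactly feasible and has value at least
\[
  (1-\kappa)\OPT-\tau\alpha-\sqrt{2V\ell\cdot\OPT}.
\]
\end{corollary}

\begin{proof}
Each agent's output depends only on the tallies, her own data, and her own
coins, so privacy follows as in Theorem~\ref{thm:privacy}.

Condition on a run of \Tally that satisfies the conclusion of
Theorem~\ref{thm:accuracy}. The rounded point has mean $(1-\kappa)\bar x$. Its
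expected load on resource $j$ is therefore at most
\[
  (1-\kappa)(1+\alpha/B)\,b_j\le\big(1-\sqrt{2C\ell/B}\big)\,b_j .
\]
By the first Chernoff bound, with $\mu+u=b_j$, this load exceeds $b_j$ with
probability at most $e^{-\ell}$. The display also shows that $(1-\kappa)\bar x$
is feasible, so the expected value of the rounded point lies between
$(1-\kappa)\OPT-\tau\alpha$ and $\OPT$. By the second Chernoff bound, the value
falls more than $\sqrt{2V\ell\cdot\OPT}$ below its mean with probability at most
$e^{-\ell}$. These $k+1$ failure probabilities sum to at most $\beta$.
\end{proof}

\end{document}
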